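# A short proof that first-order string transductions are the aperiodic streaming transductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filiot, Krishna and Trivedi proved that a string function is first-order definable if and only if it is computed by an aperiodic 1-bounded streaming string transducer. We give a short direct proof. From logic to machines, a single replacement lemma bounds the number of variables, makes the updates well defined, and proves aperiodicity. From machines to logic, the output order is read off a finite aperiodic monoid. The proof uses no look-ahead machines, two-way transducers, output graphs or closure under composition. Its only imported results are classical facts about first-order logic on words.

## 1. Introduction

**Theorem.** For a partial function $f:\Sigma^*\rightharpoonup\Gamma^*$, the following are equivalent.

1. $f$ is defined by a first-order (FO) transducer.
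2. $f$ is computed by an aperiodic 1-bounded streaming string transducer (SST).
3. $f$ is computed by an SST whose transition monoid is finite and aperiodic.

The equivalence of (1) and (2) is the main theorem of Filiot, Krishna and Trivedi [7]. It is the first-order analogue of a theorem of Alur and Černý [1]. Condition (3) was added by Dartois, Jecker and Reynier [5].

### Previous proofs

I know of two proofs of (1)⇔(2).

The original proof [7] translates an FO transducer into an SST with look-ahead. It proves this machine aperiodic by defining its state flow and variable flow in FO. It then removes the look-ahead by a subset construction, which requires a second aperiodicity proof. For the converse, it builds an output graph, characterises reachability in that graph, and uses closure of FO transductions under composition.

The second proof passes through two-way transducers. Carton and Dartois [4] show that FO transducers are equivalent to aperiodic two-way transducers. They use two models with look-around and a composition theorem that preserves aperiodicity. Dartois, Jecker and Reynier [5] translate between two-way transducers and SSTs, and prove that their translations preserve aperiodicity. This route also yields *copyless* SSTs. That refinement is not part of the theorem of [7], and we do not reprove it.

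### What is new

The contribution is the proof, which rests on two observations.

* **From logic to machines (Section 3).** Replacing *any* factor of the input by one of the same FO type preserves the block structure of the output. Applied to prefixes and suffixes, this gives a closed formula for the effect of a whole word on the variables of an ordinary SST. Applied to the middle factor, it shows that the transition matrix of a word depends only on its type. The machine therefore inherits aperiodicity from the monoid of types. We construct one machine and no formulas.
* **From machines to logic (Section 4).** After numbering the occurrences of variables, the order of two output letters is given by a single inequality, (4.2). Its terms are determined by a finite aperiodic monoid. This treats condition (3) directly, with no reduction to the 1-bounded case.

Several ingredients are borrowed. Output blocks, and the idea of storing the blocks of a prefix in variables, appear in [7] and in Bojańczyk's work on origin semantics [3]. Our patterns are his two-sided derivatives, and replacement of prefixes and suffixes also appears in [3], where it is used to build a machine with look-around. Keeping separate variables for different hypotheses about the unread input is a standard device [2, 7]. The skeleton monoid of Section 4 is the substitution transition monoid of [5], where Lemma 5 was first proved. We prove all that we use of these.

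## 2. Definitions and classical facts

The definitions are those of [7]. A word is viewed as the set of its positions, with their order and one predicate for each letter. The empty word $\varepsilon$ is the empty structure.

**FO transducers.** An FO transducer consists of a sentence $\varphi_{\rm dom}$, a finite set $C$ of copies, and FO formulas $\varphi^c_\gamma(x)$ and $\varphi^{c,d}_\preceq(x,y)$ for $c,d\in C$ and $\gamma\in\Gamma$. Its domain is defined by $\varphi_{\rm dom}$.

On an input in the domain, the output positions are the pairs $(x,c)$ such that some $\varphi^c_\gamma(x)$ holds. Such a position has label $\gamma$ and *origin* $x$. The positions are ordered by the formulas $\varphi^{c,d}_\preceq$. The result is required to be a word: labels are unique and the order is linear.

**SSTs.** Let $\mathcal X$ be a nonempty finite set of variables. A *substitution* is an endomorphism of $(\Gamma\cup\mathcal X)^*$ fixing each letter of $\Gamma$. An SST consists of:

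* a deterministic finite automaton with states $Q$, initial state $q_0$ and transitions $p\mapsto p\cdot a$;
* a substitution $\rho(p,a)$ for each $p\in Q$ and $a\in\Sigma$;
* a partial output function $F:Q\rightharpoonup\mathcal X^*$, whose domain is the set of final states.

The substitution $\sigma_{p,w}$ induced by reading $w$ from $p$ is given by
$$\sigma_{p,\varepsilon}=\mathrm{id},\qquad \sigma_{p,a}=\rho(p,a),\qquad \sigma_{p,ww'}=\sigma_{p,w}\circ\sigma_{p\cdot w,\,w'}. \tag{2.1}$$
If $q_0\cdot w$ is final, the output on $w$ is $\sigma_{q_0,w}(F(q_0\cdot w))$ with all variables erased. Otherwise it is undefined.

The *transition matrix* $M_w$ is indexed by $Q\times\mathcal X$. Its entry $M_w[p,X][q,Y]$ is the number of occurrences of $X$ in $\sigma_{p,w}(Y)$ if $q=p\cdot w$, and is $\bot$ otherwise. With $\bot$ neutral for addition and absorbing for multiplication, (2.1) gives $M_{ww'}=M_wM_{w'}$. These matrices form the *transition monoid*.

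A monoid is *aperiodic* if there is an $N$ such that $m^N=m^{N+1}$ for all its elements $m$. An SST is *aperiodic* if its transition monoid is, and *1-bounded* if all matrix entries lie in $\{\bot,0,1\}$. A 1-bounded SST has a finite transition monoid, so (2)⇒(3) is immediate.

**Classical facts.** For words with tuples of marked positions, possibly empty, write $(u,\bar x)\equiv_k(u',\bar x')$ if they satisfy the same FO formulas of quantifier rank at most $k$. We use three textbook facts about Ehrenfeucht–Fraïssé games [8, 11].

* **(A)** On unmarked words, $\equiv_k$ has finitely many classes, and $w^N\equiv_k w^{N+1}$ for $N=2^k$.
* **(B)** If $(u,\bar x)\equiv_k(u',\bar x')$ and $(v,\bar y)\equiv_k(v',\bar y')$, then $(uv,\bar x,\bar y)\equiv_k(u'v',\bar x',\bar y')$.
* **(C)** If $w\equiv_{k+1}w'$, then for every position $x$ of $w$ there is a position $x'$ of $w'$ with $(w,x)\equiv_k(w',x')$.

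Like the earlier proofs, we also use the theorem of Schützenberger, McNaughton and Papert on languages [9, 10]; see also [6].

* **(D)** If $\eta$ is a morphism from $\Sigma^*$ to a finite aperiodic monoid, then every language $\eta^{-1}(m)$ is FO-definable.

## 3. From logic to machines: (1)⇒(2)

Fix an FO transducer for $f$ whose formulas have quantifier rank at most $k$. The *type* $[w]$ of a word is its $\equiv_{k+1}$-class. By (A) and (B), the types form a finite aperiodic monoid. The domain of $f$ is a union of types.

Given a factorisation $uwv$ of a word in $\operatorname{dom}f$, a *$w$-block* is a maximal nonempty interval of output positions whose origins all lie in this occurrence of $w$.

### The replacement lemma

**Lemma 1.** Let $[w]=[w']$ and $uwv\in\operatorname{dom}f$. Then $uw'v\in\operatorname{dom}f$. Moreover, the outputs on $uwv$ and $uw'v$ become identical, including origins in $u$ and $v$, once every $w$-block and every $w'$-block is contracted to one symbol $\square$.

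*Proof.* Identify the positions of $u$ and $v$ in the two inputs, and let $\bar y$ list them all. Call an output position *outer* if its origin is in $\bar y$. By (B),
$$(uwv,\bar y)\equiv_k(uw'v,\bar y).$$
Hence $uw'v\in\operatorname{dom}f$, and the two outputs have the same outer positions, with the same labels and in the same order.

The outer positions cut each output into possibly empty gaps, including the gaps at the ends. The blocks to be contracted are exactly the nonempty gaps. It remains to show that the same gaps are nonempty in both outputs.

Suppose a gap of the first output contains $(x,c)$. By (C), choose $x'$ with $(w,x)\equiv_k(w',x')$. By (B),
$$(uwv,\bar y,x)\equiv_k(uw'v,\bar y,x').$$
So $(x',c)$ is a position of the second output, and it compares with every outer position as $(x,c)$ does. It therefore lies in the corresponding gap. The other direction is symmetric. ∎

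Take fresh symbols $\mathsf L,\mathsf R$. From the output on $uwv$ we form two words.

* The *pattern* $P(u,w,v)$ is obtained by contracting each $u$-block to $\mathsf L$ and each $v$-block to $\mathsf R$.
* The *shape* $S(u,w,v)$ is obtained by also contracting each $w$-block to $\square$.

If $uwv\notin\operatorname{dom}f$, both are defined to be $\varepsilon$. Applying Lemma 1 to one of the three factors at a time gives the following.

**Corollary 2.** The pattern $P(u,w,v)$ depends only on $([u],w,[v])$. The shape $S(u,w,v)$ depends only on $([u],[w],[v])$.

In particular, there are finitely many shapes. Let $K\ge1$ bound their lengths. Since each $u$-block gives one $\mathsf L$ in $S(u,\varepsilon,v)$, a prefix $u$ of a word in $\operatorname{dom}f$ never has more than $K$ blocks.

### The substitutions

Take a variable $X_{t,i}$ for each type $t$ and each $1\le i\le K$. It will hold the $i$-th block of the prefix read so far, on the hypothesis that the unread suffix has type $t$. Blocks are always numbered from left to right in the whole output.

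For a type $p$ and a word $w$, define a substitution $\tau_{p,w}$ as follows. To obtain $\tau_{p,w}(X_{t,i})$:

1. Choose $u$ of type $p$ and $v$ of type $t$.
2. In $P(u,w,v)$, replace the $j$-th $\mathsf L$ by $X_{[w]t,\,j}$, for every $j$.
3. Take the $i$-th maximal nonempty factor containing no $\mathsf R$, or $\varepsilon$ if there are fewer than $i$ such factors.

By Corollary 2, the choice of $u$ and $v$ does not matter. When $uwv\in\operatorname{dom}f$ and there are at least $i$ $uw$-blocks, the definition says:

> $(\ast)$ $\ \tau_{[u],w}(X_{[v],i})$ is the $i$-th $uw$-block of the output on $uwv$, with the $j$-th $u$-block replaced by $X_{[wv],j}$ for each $j$.

In all other cases the value is $\varepsilon$.

*Example.* Let $f(s)=ss$, with the evident origins, and let $u,w$ be nonempty. If $v\ne\varepsilon$, the pattern is $\mathsf Lw\mathsf R\mathsf Lw\mathsf R$, so $X_{[v],i}\mapsto X_{[wv],i}\,w$ for $i=1,2$. If $v=\varepsilon$, the pattern is $\mathsf Lw\mathsf Lw$, so $X_{[\varepsilon],1}\mapsto X_{[w],1}\,w\,X_{[w],2}\,w$.

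**Lemma 3.** $\tau_{p,ww'}=\tau_{p,w}\circ\tau_{p[w],\,w'}$.

*Proof.* Evaluate both sides on $X_{t,i}$, choosing $u$ of type $p$ and $v$ of type $t$. If $uww'v\notin\operatorname{dom}f$, or if there are fewer than $i$ $uww'$-blocks, both sides give $\varepsilon$.

Otherwise, apply $(\ast)$ to three factorisations of the single input $uww'v$. The word $\tau_{p[w],w'}(X_{t,i})$ is the $i$-th $uww'$-block, with the $j$-th $uw$-block replaced by $X_{[w'v],j}$. The substitution $\tau_{p,w}$ expands each such variable back into the $j$-th $uw$-block, with the $m$-th $u$-block replaced by $X_{[ww'v],m}$. Every $u$-block lies inside a single $uw$-block. So the result is the $i$-th $uww'$-block with the $m$-th $u$-block replaced by $X_{[ww'v],m}$, which is $\tau_{p,ww'}(X_{t,i})$. ∎

### The machine

The states are the types. Put
$$q_0=[\varepsilon],\qquad p\cdot a=p[a],\qquad \rho(p,a)=\tau_{p,a}.$$
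The final states are the types $p\subseteq\operatorname{dom}f$, and for these $F(p)=X_{[\varepsilon],1}$. By (2.1) and Lemma 3,
$$\sigma_{p,w}=\tau_{p,w}\qquad\text{for every nonempty }w.$$

**It computes $f$.** Its domain is $\operatorname{dom}f$. For nonempty $w\in\operatorname{dom}f$, the pattern $P(\varepsilon,w,\varepsilon)$ is $f(w)$, so $\tau_{[\varepsilon],w}(X_{[\varepsilon],1})=f(w)$. If $\varepsilon\in\operatorname{dom}f$, both transducers map it to $\varepsilon$.

**It is 1-bounded.** Different occurrences of $\mathsf L$ receive different variables, so no variable occurs twice in $\tau_{p,w}(X_{t,i})$. The same holds for $\sigma_{p,\varepsilon}=\mathrm{id}$.

**It is aperiodic.** Let $w$ be nonempty. A variable occurs in $\tau_{[u],w}(X_{[v],i})$ exactly when it has the form $X_{[wv],j}$ and the $j$-th $\mathsf L$ of $P(u,w,v)$ lies in the $i$-th maximal nonempty $\mathsf R$-free factor. Contracting the $w$-blocks to $\square$ does not affect this condition. It can therefore be read from the shape $S(u,w,v)$, and by Corollary 2 it depends on $w$ only through $[w]$. The target state $[u][w]$ also depends on $w$ only through $[w]$.

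Hence $M_w$ is a function of $[w]$. By (A), $M_w^N=M_w^{N+1}$ for $N=2^{k+1}$. This equation also holds for the identity $M_\varepsilon$, which completes the proof of (1)⇒(2). ∎

## 4. From machines to logic: (3)⇒(1)

Fix an SST with a finite aperiodic transition monoid. Its matrices count occurrences of variables. We first show that aperiodicity survives when we also record their order.

### Skeletons

Two words are *anagrams* if each symbol occurs equally often in both.

**Lemma 4.** Let $h$ be an endomorphism of $\mathcal X^*$ and let $N\ge0$. Suppose that, for each $X\in\mathcal X$, the words $h^n(X)$ with $n\ge N$ are all anagrams. Then each sequence $(h^n(X))_n$ is eventually constant.

*Proof.* Give $X$ the weight $\ell(X)=|h^N(X)|$. Since $|h^N(h^N(X))|=\ell(X)$, the weights of the symbols of $h^N(X)$, counted with multiplicity, sum to $\ell(X)$. We use induction on $\ell(X)$.

If every symbol of $h^N(X)$ has weight less than $\ell(X)$, then $h^n(h^N(X))$ is eventually constant by induction. This includes the case $h^N(X)=\varepsilon$.

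Otherwise, $h^N(X)$ consists of one symbol $Y$ of weight $\ell(X)$ and some symbols of weight zero, which $h^N$ erases. The same is true of its anagram $h^{N+1}(X)$, with the same $Y$. Applying $h^N$ to both words gives
$$h^{2N}(X)=h^N(Y)=h^{2N+1}(X).$$
So the sequence is constant from $2N$ on. ∎

For $\alpha\in(\Gamma\cup\mathcal X)^*$, let $\bar\alpha$ be $\alpha$ with the letters of $\Gamma$ erased. For a substitution $\sigma$, let $\bar\sigma$ be the endomorphism $X\mapsto\overline{\sigma(X)}$ of $\mathcal X^*$. The *skeleton* of an input word $w$ is the function on states
$$\operatorname{sk}(w):\ p\longmapsto(p\cdot w,\ \bar\sigma_{p,w}).$$
Erasing commutes with composition. By (2.1), $\operatorname{sk}(w)$ and $\operatorname{sk}(w')$ therefore determine $\operatorname{sk}(ww')$, so $\operatorname{sk}$ is a morphism onto a monoid.

**Lemma 5.** The monoid of skeletons is finite and aperiodic.

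*Proof.* There are finitely many matrices, so the words $\bar\sigma_{p,w}(X)$ have bounded length. Hence there are finitely many skeletons.

Fix $w$ and $p$. Take $N$ such that $M_{w^n}=M_{w^N}$ for all $n\ge N$, and let $q=p\cdot w^N$. Comparing the entries equal to $\bot$ in $M_{w^N}$ and $M_{w^{N+1}}$ gives $q\cdot w=q$. Put $h=\bar\sigma_{q,w}$. Then $h^n=\bar\sigma_{q,w^n}$, so the equality of the matrices gives the hypothesis of Lemma 4. Thus
$$\operatorname{sk}(w^{N+n})(p)=(q,\ \bar\sigma_{p,w^N}\circ h^n)$$
is eventually constant in $n$. Since there are finitely many states and skeletons, one exponent works for all of them. ∎

Lemma 5 and (D) have the following consequence.

> $(\dagger)$ Consider a property of a word with a fixed number of marked positions $i_1<\dots<i_r$. Suppose it is determined by the letters at these positions and the skeletons of the $r+1$ factors before, between and after them. Then it is FO-definable.

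Indeed, take a disjunction over the finitely many tuples of letters and skeletons for which the property holds. Test each skeleton by the sentence from (D), with its quantifiers restricted to the relevant factor.

### The FO transducer

**Domain.** Whether $q_0\cdot w$ is final is determined by $\operatorname{sk}(w)$, so $(\dagger)$ gives $\varphi_{\rm dom}$.

**Positions and labels.** Let $w=a_1\cdots a_n$ be in the domain. Write $q_i=q_0\cdot a_1\cdots a_i$ and $\rho_i=\rho(q_{i-1},a_i)$. Expand the output backwards:
$$\alpha_n=F(q_n),\qquad \alpha_{i-1}=\rho_i(\alpha_i)\quad(i=n,\dots,1).$$
The output is $\alpha_0$ with its variables erased. Step $i$, which turns $\alpha_i$ into $\alpha_{i-1}$, keeps the existing letters of $\Gamma$ in order and inserts new ones.

Each output position thus has a unique name $(i,m,j)$: it is inserted at step $i$, as the $j$-th symbol of the image of the $m$-th variable occurrence of $\alpha_i$. We have
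$$\bar\alpha_i=\bar\sigma_{q_i,\,a_{i+1}\cdots a_n}(F(q_n)), \tag{4.1}$$
so the words $\bar\alpha_i$ have bounded length. So do the finitely many words $\rho(p,a)(X)$. Hence $m,j\le B$ for a constant $B$. Take $C=\{1,\dots,B\}^2$, and represent $(i,m,j)$ by copy $(m,j)$ of input position $i$.

The triple $(i,m,j)$ names a position labelled $\gamma$ exactly when $\bar\alpha_i$ has an $m$-th symbol $X$ and the $j$-th symbol of $\rho_i(X)$ is $\gamma$. By (4.1), this is determined by $a_i$ and the skeletons on its two sides. So $(\dagger)$ gives the label formulas.

**Order.** Consider output positions $(i,m,j)$ and $(i',m',j')$. If $i=i'$, their order is the lexicographic order of $(m,j)$ and $(m',j')$. By symmetry, it remains to treat $i<i'$.

Let $\beta$ be the prefix of $\alpha_{i'-1}$ preceding the newly inserted letter $(i',m',j')$. The word $\bar\beta$ is determined by $\bar\alpha_{i'}$, $\rho_{i'}$, $m'$ and $j'$. In $\alpha_i$, the prefix preceding that same letter is $\sigma_{q_i,\,a_{i+1}\cdots a_{i'-1}}(\beta)$. So $(i,m,j)$ precedes $(i',m',j')$ exactly when the $m$-th variable occurrence of $\alpha_i$ lies in this prefix, that is, when
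$$m\ \le\ \bigl|\,\bar\sigma_{q_i,\,a_{i+1}\cdots a_{i'-1}}(\bar\beta)\,\bigr|. \tag{4.2}$$
For fixed copies $(m,j)$ and $(m',j')$, this condition is determined by $a_i$, $a_{i'}$ and the skeletons of the three factors around them. So $(\dagger)$ gives the order formulas.

These formulas define the function computed by the SST. This proves (3)⇒(1), and with it the Theorem. ∎
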